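\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\om}{\omega}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Gm}{\Gamma^{BM}_o}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\term}[1]{\emph{#1}}

\title[Double limits and feebly compact semitopological groups]{Double limits in regular spaces and continuity of operations in feebly compact semitopological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H11, 22A20, 54C08, 54D50, 91A44}
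\keywords{Semitopological group, feebly compact space, countable tightness, $k$-space, strong quasicontinuity, double limit}

\begin{document}
\begin{abstract}
We show that a regular feebly compact semitopological group is a topological group whenever it has countable tightness or is a $k$-space. Together with Reznichenko's recent theorem on separable groups, this solves a problem of Tkachenko (2014) in full. We also answer Reznichenko's question on maps: if $X$ and $Y$ are regular and feebly compact, and one of them has countable tightness or is a $k$-space, then all separately continuous maps from $X\times Y$ to regular spaces are strongly quasicontinuous. In place of continuous real functions, which may all be constant, we use integer-valued functions of small oscillation and bound the gap between their double limits by an absolute constant. Both theorems are proved for wider classes of spaces, and local feeble compactness is enough.
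\end{abstract}

\maketitle

\section{Introduction}

Spaces are nonempty and satisfy only the separation axioms that are mentioned; the words ``regular'' and ``Tychonoff'' include the axiom $T_1$. A \term{semitopological group} is a group with a topology in which all left and right translations are continuous. A space is \term{feebly compact} if it admits no infinite locally finite family of nonempty open sets. For Tychonoff spaces this is pseudocompactness. A space in which every point has a feebly compact neighborhood is \term{locally feebly compact}.

\subsection*{The problem}
In 1994 Reznichenko obtained the following result.

\begin{theorem}[{\cite[Corollary~2.7]{R1994}}]\label{th-1994}
A Tychonoff pseudocompact semitopological group is a topological group in each of the following cases: it is countably compact; it is separable; it has countable tightness; it is a $k$-space.
\end{theorem}

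By an example of Korovin \cite{Korovin1992}, pseudocompactness alone is not sufficient. Tkachenko asked whether complete regularity is needed. In the countably compact case it is not, by a theorem of Kenderov, Kortezov and Moors \cite{KKM2001}, and so three cases remained.

\begin{question}[{\cite[Problem~3.19]{T2014}}]\label{q-T}
Must a regular feebly compact semitopological group be a topological group if it (a)~is separable, (b)~has countable tightness, or (c)~is a $k$-space?
\end{question}

The question cannot be reduced to Theorem~\ref{th-1994} by a general result on separation axioms, because Reznichenko and Tkachenko \cite{RT} found an infinite regular feebly compact semitopological group without nonconstant continuous real functions. Part~(a) was recently answered in the affirmative by Reznichenko \cite[Theorem~1.2]{R2026}. He left (b) and~(c) open, even for Fr\'echet--Urysohn groups \cite[Question~3]{R2026}. We settle both.

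\begin{theorem}\label{th-main}
Let $G$ be a regular locally feebly compact semitopological group. If $G$ has countable tightness, or is a $k$-space, or is locally separable, then $G$ is a topological group.
\end{theorem}

Thus the whole of Theorem~\ref{th-1994} holds for regular feebly compact groups. The first two cases of Theorem~\ref{th-main} are new. The third is \cite[Corollary~5.14]{R2026}, and we recover it by the same argument as the first.

\subsection*{The strategy}
A map $f\colon X\times Y\to Z$ is \term{strongly quasicontinuous at $(x_*,y_*)$} if, given open sets $U\ni x_*$, $W\ni y_*$ and $O\ni f(x_*,y_*)$, one can find a nonempty open $U'\subset U$ and an open $W'\subset W$ with $y_*\in W'$ and $f(U'\times W')\subset O$. Asking for $W'\ne\emptyset$ instead of $y_*\in W'$ gives \term{quasicontinuity}. When no point is named, the property is required at all points.

A space $X$ is \term{$\Delta$-nonmeager} ($\Delta$-Baire in \cite{Moors2017}) if the following holds: whenever $P\subset X\times X$ and $P[x]=\{y:(x,y)\in P\}$ is a neighborhood of $x$ for all $x\in X$, some nonempty open set $W$ satisfies $W\times W\subset\cl P$. As in \cite{R2026}, we pass from maps to groups by a theorem of Moors.

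\begin{theorem}[{\cite[Theorem~1]{Moors2017}}]\label{th-moors}
A regular $\Delta$-nonmeager semitopological group with quasicontinuous multiplication is a topological group.
\end{theorem}

The groups in Theorem~\ref{th-main} are known to be $\Delta$-nonmeager, so what has to be proved is quasicontinuity. We start from a simple observation. In a regular space, a point and a closed set not containing it are separated, for every $N$, by a function into $\{0,\dots,N\}$ which takes the values $0$ and $N$ on them and changes by at most~$1$ near each point. If quasicontinuity fails, such a function produces two iterated limits which differ by $N$. We prove that under our hypotheses this difference is at most $82$, however large $N$ is.

\subsection*{Separately continuous maps}
We use two topological properties. The first is the pointwise form of a notion of Asanov and Velichko \cite{AV1981}; see also \cite[Section~4]{OK}.

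\begin{definition}\label{def-wq}
Let $H\subset X$. A point $x\in X$ is a \term{weak $q$-point relative to $H$} if to every finite sequence $W_0,\dots,W_n$ of open neighborhoods of $x$ one can assign a set $\varphi(W_0,\dots,W_n)\subset H$, contained in the closure of a countable subset of $X$, in such a way that
\[
\cl{\bigcup_{n\in\om}\varphi(W_0,\dots,W_n)}\cap\bigcap_{n\in\om}W_n\ne\emptyset
\]
for every sequence $(W_n)$ of open neighborhoods of $x$. We call $X$ a \term{pointwise weak $q$-space} if $x$ is a weak $q$-point relative to $H$ whenever $x\in\cl H$.
\end{definition}

This class contains the spaces of countable tightness, the locally separable spaces and the regular $q$-spaces (Lemma~\ref{l-classes}). For the second property, recall that a set $K\subset X$ is \term{relatively countably compact} if each sequence in $K$ has a cluster point in $X$.

\begin{definition}\label{def-fan}
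A space $X$ is \term{fan-free} if for every indexed family $(F_t)_{t\in T}$ of closed sets which is not locally finite there is a relatively countably compact set meeting $F_t$ for infinitely many $t$.
\end{definition}

With compact sets in place of relatively countably compact ones, this says that $X$ contains no Cld-fan in the sense of Banakh \cite{Banakh}. All $k$-spaces are fan-free.

The next theorem also involves $\Gm$-Baire spaces \cite{R2023} and feebly $q$-spaces \cite{R2026}, whose definitions are recalled in Section~\ref{sec-prelim}. A regular locally feebly compact space belongs to both classes.

\begin{theorem}\label{th-maps}
Let $X$ be a $\Gm$-Baire space, $Y$ a feebly $q$-space and $Z$ a regular space. Suppose that at least one of the spaces $X$ and $Y$ is
\begin{enumerate}
\item[(A)] a pointwise weak $q$-space, or
\item[(B)] a regular locally feebly compact fan-free space.
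\end{enumerate}
Then all separately continuous maps $X\times Y\to Z$ are strongly quasicontinuous.
\end{theorem}

The following special case answers \cite[Question~4]{R2026}.

\begin{corollary}\label{cor-maps}
Let $X$ and $Y$ be regular feebly compact spaces, one of which has countable tightness or is a $k$-space. Then all separately continuous maps from $X\times Y$ to regular spaces are strongly quasicontinuous.
\end{corollary}

For Tychonoff spaces Corollary~\ref{cor-maps} is known \cite{R1994,R2022}, and much more general results are available \cite{OK,R2024}. They depend on compactness in spaces of continuous real functions. For regular ranges the closest result is \cite[Theorem~1.5]{R2026}, in which $X$ is a separable Baire space and $Y$ is a feebly $q$-space. Theorem~\ref{th-maps} needs no separability, but it asks more of $X$ than the Baire property, so neither of these two theorems on maps contains the other. Other results for regular ranges can be found in \cite{KKM2001,DM2017}.

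The double limit method is due to Grothendieck \cite{Grothendieck1952}, and its quantitative form for functions of small oscillation was developed by Cascales, Marciszewski and Raja \cite{CMR2006}. In case~(A) we carry out the argument of Asanov and Velichko with error terms. This does not suffice for $k$-spaces. There the closure of a set is reached by a transfinite sequence of closures in compact subspaces, and each step may increase the error. The main new step of the paper, Lemma~\ref{l-indep}, avoids this iteration. It uses a measure on $\beta\om$ and a counting argument to produce a single family of closed sets which violates Definition~\ref{def-fan}.

\subsection*{Wider classes of groups}
Theorem~\ref{th-main} is a special case of the following result.

\begin{theorem}\label{th-groups}
A regular semitopological group is a topological group if it is
\begin{enumerate}
\item[(A)] a $\Gm$-nonmeager pointwise weak $q$-space, or
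\item[(B)] a locally feebly compact fan-free space.
\end{enumerate}
\end{theorem}

Part~(A) contains all the theorems on groups proved in \cite{R2026} (Theorems~1.2, 1.6 and~1.9 and their local versions), since the groups there are locally separable and $\Gm$-nonmeager. It also shows that countable tightness may replace separability in each of them. By Korovin's example, neither the weak $q$-property nor fan-freeness can be omitted. The Sorgenfrey line shows that the Baire property cannot replace the first assumption in (A) or in~(B).

\subsection*{Organization}
Section~\ref{sec-prelim} collects the tools. The bounds on double limits are proved in Section~\ref{sec-wq} for case~(A) and in Section~\ref{sec-fan} for case~(B). The theorems stated above are deduced in Section~\ref{sec-proofs}, and Section~\ref{sec-problems} lists two remaining questions.

\section{Preliminaries}\label{sec-prelim}

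``Almost all'' means all but finitely many, and $\cont$ denotes the cardinal $2^\om$.

\subsection{Feebly compact sequences}\label{sec-seq}
A sequence of sets $(A_n)$ \term{accumulates} at $p$ if no neighborhood of $p$ is disjoint from almost all $A_n$. Following \cite{R2026}, we call a sequence $(Q_n)$ of nonempty open sets \term{feebly compact} if each sequence of nonempty open sets $S_n\subset Q_n$ accumulates somewhere. A \term{feebly $q$-point} is a point lying in all terms of some feebly compact sequence, and a \term{feebly $q$-space} is a space consisting of such points. By taking finite intersections, the sequence can be made decreasing.

We add two terms. A sequence of points $(y_n)$ is \term{confined} if $y_n\in Q_n$ for all $n$, where $(Q_n)$ is some decreasing feebly compact sequence. Subsequences of confined sequences are confined, since $m_0<m_1<\cdots$ implies $y_{m_n}\in Q_n$. An open set $X_0\subset X$ is \term{feebly bounded} if the constant sequence $(X_0,X_0,\dots)$ is feebly compact in $X$.

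In a feebly compact space each sequence of nonempty open sets accumulates, for otherwise its terms would form an infinite locally finite family. Hence the interior of a feebly compact neighborhood is feebly bounded. In particular, locally feebly compact spaces are feebly $q$-spaces.

\subsection{The Banach--Mazur game}
In this game on $X$, players $\beta$ and $\alpha$ take turns to choose nonempty open sets
\[
X=U_0\supset V_1\supset U_1\supset V_2\supset U_2\supset\cdots,
\]
the sets $V_n$ being the moves of $\beta$. The space $X$ is \term{$\Gm$-Baire} if against any strategy of $\beta$ there is a play with the following property:
\begin{enumerate}
\item[(O)] each sequence of nonempty open sets $M_n\subset V_n$ accumulates at some point of $\bigcap_nV_n$.
\end{enumerate}
If $\alpha$ is allowed to open the game with any nonempty open set $U_0$, the same condition defines the \term{$\Gm$-nonmeager} spaces \cite{R2023}. The next lemma is known; see \cite[Section~5]{R2026}.

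\begin{lemma}\label{l-game}
\begin{enumerate}
\item[(1)] Regular locally feebly compact spaces are $\Gm$-Baire.
\item[(2)] A $\Gm$-Baire space has a feebly $q$-point and is $\Delta$-nonmeager.
\item[(3)] A $\Gm$-nonmeager semitopological group is $\Gm$-Baire.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha$ play so that $U_1$ is feebly bounded and $\cl{U_n}\subset V_n$ for $n\ge1$. Any sequence of nonempty open sets $M_n\subset V_n$ then accumulates, and it does so at a point of $\bigcap_n\cl{U_n}\subset\bigcap_nV_n$.

(2) In a play with property (O), the set $\bigcap_nV_n$ is nonempty and consists of feebly $q$-points. Suppose that $P$ witnesses that the space is not $\Delta$-nonmeager. Then $\beta$ can always find nonempty open sets $V_n,M_n\subset U_{n-1}$ with $(V_n\times M_n)\cap P=\emptyset$ and play $V_n$. In a play with property (O), the sets $M_{n+1}\subset V_n$ accumulate at some $x\in\bigcap_nV_n$. This is impossible, because $P[x]$ is disjoint from all $M_n$.

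(3) This is \cite[Lemma~5.9(4)]{R2026}.
\end{proof}

\subsection{The two classes of spaces}
Recall that $X$ is a \term{$q$-space} if each point has a sequence $(Q_n)$ of open neighborhoods such that all sequences of points $a_n\in Q_n$ have cluster points. The following facts are standard; compare \cite{AV1981,OK} and \cite{Banakh}.

\begin{lemma}\label{l-classes}
\begin{enumerate}
\item[(1)] Spaces of countable tightness, locally separable spaces and regular $q$-spaces are pointwise weak $q$-spaces.
\item[(2)] Every $k$-space is fan-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in\cl H$. In the first two cases $\varphi$ can be constant. Its value is a countable subset of $H$ with $x$ in its closure, or the trace of $H$ on a separable neighborhood of $x$, respectively. In the third case take $(Q_n)$ as above and put $O_{-1}=X$. Given $W_0,\dots,W_n$, choose an open $O_n\ni x$ with $\cl{O_n}\subset O_{n-1}\cap W_n\cap Q_n$ and a point $a_n\in H\cap O_n$, and let $\varphi(W_0,\dots,W_n)=\{a_n\}$. A cluster point of $(a_n)$ belongs to every $W_n$.

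(2) Suppose that each compact set meets only finitely many of the closed sets $F_t$, and let $x\in X$. The union $F$ of those $F_t$ which omit $x$ has a relatively closed trace on every compact set, so $F$ is closed. The neighborhood $X\setminus F$ of $x$ meets only the finitely many $F_t$ containing $x$. Thus $(F_t)$ is locally finite.
\end{proof}

\subsection{Functions of small oscillation}
Let $c\ge0$. We call a function $u\colon X\to\mathbb Z$ \term{$c$-continuous} if each $x\in X$ has a neighborhood on which $|u-u(x)|\le c$. For such a function,
\begin{equation}\label{eq-cl}
u(A)\subset[a,b]\quad\text{implies}\quad u(\cl A)\subset[a-c,b+c].
\end{equation}
Consequently, if $(A_n)$ accumulates at $p$ and $u(A_n)\subset[a,b]$ for almost all $n$, then $u(p)\in[a-c,b+c]$. References to \eqref{eq-cl} include this form.

\begin{lemma}\label{l-level}
Let $O$ be an open neighborhood of a point $z$ in a regular space $Z$, and let $N\ge1$. There are a $1$-continuous function $\ell\colon Z\to\{0,\dots,N\}$ and open sets $A\ni z$ and $B\supset Z\setminus O$ such that $\ell=0$ on $A$ and $\ell=N$ on $B$.
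\end{lemma}

\begin{proof}
Applying regularity $N$ times, choose open neighborhoods $A_N,\dots,A_1$ of $z$ with $\cl{A_N}\subset O$ and $\cl{A_i}\subset A_{i+1}$ for $i<N$. Let $\ell$ be the sum of the characteristic functions of the sets $Z\setminus A_i$. The boundaries of the sets $A_i$ are pairwise disjoint, so each point has a neighborhood on which at most one summand is nonconstant. Hence $\ell$ is $1$-continuous. Take $A=A_1$ and $B=Z\setminus\cl{A_N}$.
\end{proof}

\section{\texorpdfstring{Double limits in pointwise weak $q$-spaces}{Double limits in pointwise weak q-spaces}}\label{sec-wq}

In this section and the next, $N\ge1$ is an integer, $L=\{0,\dots,N\}$, the function $h\colon X\times Y\to L$ is $1$-continuous in each variable separately, and $(y_m)_{m\in\om}$ is a confined sequence in $Y$.

\begin{definition}
A sequence $(x_n)_{n\in\om}$ in $X$ forms a \term{staircase} with $(y_m)$ if
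\[
h(x_n,y_m)=0\quad\text{for }n\le m,\qquad h(x_n,y_m)=N\quad\text{for }n>m.
\]
\end{definition}

The two iterated limits of $h$ along a staircase are $0$ and $N$, and our aim is to bound $N$. Put $u_m=h(\cdot,y_m)$ and define $\pi\colon X\to L^\om$ by $\pi(x)=(u_m(x))_{m\in\om}$. The map $\pi$ need not be continuous. For $q\in L^\om$, let $\hat q\colon\beta\om\to L$ be the continuous extension of $q$. For an ultrafilter $\xi\in\beta\om$ put
\[
u_\xi(x)=\widehat{\pi(x)}(\xi).
\]
Since $L$ is finite, $\{m:u_m(x)=u_\xi(x)\}\in\xi$ for each $x\in X$.

The next lemma is the only place in Sections~\ref{sec-wq} and~\ref{sec-fan} where the topology of $Y$ is used. The device of replacing the points $y_m$ by small open sets is taken from the proof of \cite[Theorem~3.1]{R2026}.

\begin{lemma}\label{l-countable}
For every $\xi\in\beta\om$ and every countable subspace $D\subset X$, the restriction of $u_\xi$ to $D$ is $5$-continuous.
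\end{lemma}

\begin{proof}
We may assume that $\xi$ is free. Let $D=\{d_i:i\in\om\}$, and let $(Q_m)$ witness that $(y_m)$ is confined. Choose $m_0<m_1<\cdots$ with $u_{m_k}(d_i)=u_\xi(d_i)$ for $i\le k$. There are open sets $S_k$ such that $y_{m_k}\in S_k\subset Q_k$ and
\[
|h(d_i,y)-u_\xi(d_i)|\le1\qquad(y\in S_k,\ i\le k).
\]
The sequence $(S_k)$ accumulates at some $y'\in Y$. By \eqref{eq-cl}, $|h(d,y')-u_\xi(d)|\le2$ for all $d\in D$. So on $D$ the function $u_\xi$ differs by at most $2$ from the $1$-continuous function $h(\cdot,y')$, and the lemma follows.
\end{proof}

We now adapt the argument of Asanov and Velichko \cite{AV1981}; compare \cite[Section~4]{OK}.

\begin{lemma}\label{l-global}
If $X$ is a pointwise weak $q$-space, then $u_\xi$ is $11$-continuous for every $\xi\in\beta\om$.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is free. Fix $x\in X$, and put $r=u_\xi(x)$ and $H=\{x':|u_\xi(x')-r|>11\}$. Suppose that $x\in\cl H$, and let $\varphi$ be as in Definition~\ref{def-wq}.

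We construct integers $m_0<m_1<\cdots$ and sets $W_n$, $C_n$ and $D_n=\{d_{n,j}:j\in\om\}$ by recursion. At step $n$, choose $m_n$ so that $u_{m_n}$ and $u_\xi$ agree on the finite set $\{x\}\cup\{d_{i,j}:i,j<n\}$. Let $W_n$ be an open neighborhood of $x$ on which $|u_{m_n}-r|\le1$. Put $C_n=\varphi(W_0,\dots,W_n)\subset H$, and choose a nonempty countable set $D_n$ with $C_n\subset\cl{D_n}$.

Let $C=\bigcup_nC_n$ and $D=\bigcup_nD_n$, and take $p\in\cl C\cap\bigcap_nW_n$. Let $\eta$ be a free ultrafilter containing $\{m_n:n\in\om\}$. By construction, $u_\eta=u_\xi$ on $D$ and $|u_\eta(p)-r|\le1$. Lemma~\ref{l-countable}, applied to $\eta$ and $D\cup\{p\}$, gives an open set $U\ni p$ such that
\[
|u_\xi(d)-r|=|u_\eta(d)-r|\le6\qquad(d\in U\cap D).
\]
Take $x'\in U\cap C$. Then $x'\in\cl{U\cap D}$, so the same lemma, applied to $\xi$ and $D\cup\{x'\}$, gives $d\in U\cap D$ with $|u_\xi(x')-u_\xi(d)|\le5$. Hence $|u_\xi(x')-r|\le11$, although $x'\in H$.
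\end{proof}

\begin{proposition}\label{prop-A}
Let $X$ be a pointwise weak $q$-space. If a confined sequence $(x_n)$ in $X$ forms a staircase with $(y_m)$, then $N\le24$.
\end{proposition}

\begin{proof}
Let $(V_n)$ witness that $(x_n)$ is confined, and let $\xi$ be a free ultrafilter. Then $u_\xi(x_n)=0$ for all $n$. By Lemma~\ref{l-global}, there are open sets $O_n$ with $x_n\in O_n\subset V_n$ on which $u_\xi\le11$ and $u_m\ge N-1$ for all $m<n$. The sequence $(O_n)$ accumulates at some $p$. By \eqref{eq-cl}, $u_\xi(p)\le22$ and $u_m(p)\ge N-2$ for every $m$. Therefore $N-2\le u_\xi(p)\le22$.
\end{proof}

\section{Double limits in fan-free spaces}\label{sec-fan}

We keep the notation introduced at the beginning of Section~\ref{sec-wq}. In addition, throughout this section $X$ is regular and fan-free, and $X_0$ is a feebly bounded open subset of $X$. We shall prove the following bound.

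\begin{proposition}\label{prop-B}
If a sequence $(x_n)$ in $X_0$ forms a staircase with $(y_m)$, then $N\le82$.
\end{proposition}

\subsection{Relatively countably compact selections}
The first lemma is familiar for pseudocompact $k$-spaces; compare \cite{Noble1969}.

\begin{lemma}\label{l-select}
For any nonempty open sets $O_n\subset X_0$, $n\in\om$, there are an infinite set $J\subset\om$ and points $p_n\in O_n$, $n\in J$, such that $\{p_n:n\in J\}$ is relatively countably compact.
\end{lemma}

\begin{proof}
Choose nonempty open sets $O'_n$ with $\cl{O'_n}\subset O_n$. They accumulate, so the indexed family $(\cl{O'_n})_{n\in\om}$ is not locally finite. Hence some relatively countably compact set meets $\cl{O'_n}$ for infinitely many $n$.
\end{proof}

\begin{lemma}\label{l-limits}
Let $(p_k)$ be a sequence in a relatively countably compact subset of $X$, let $q\in L^\om$, and let $c\ge0$. Suppose that for each $m\in\om$ we have $|u_m(p_k)-q(m)|\le c$ for almost all $k$. Then for each $\xi\in\beta\om$ we have $|u_\xi(p_k)-\hat q(\xi)|\le c+6$ for almost all $k$.
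\end{lemma}

\begin{proof}
If the conclusion fails for some $\xi$, we may pass to a subsequence and assume that $|u_\xi(p_k)-\hat q(\xi)|>c+6$ for all $k$. Let $p$ be a cluster point of $(p_k)$. By \eqref{eq-cl}, $|u_m(p)-q(m)|\le c+1$ for all $m$, and hence $|u_\xi(p)-\hat q(\xi)|\le c+1$. Lemma~\ref{l-countable}, applied to $\{p\}\cup\{p_k:k\in\om\}$, gives $k$ with $|u_\xi(p_k)-u_\xi(p)|\le5$, a contradiction.
\end{proof}

\subsection{Independent sequences}
We show next that $(u_m)$ cannot be an independent sequence, in the sense of Rosenthal \cite{Rosenthal1974}, with a large gap. A finite sequence $s$ has length $|s|$ and terms $s(0),\dots,s(|s|-1)$.

\begin{lemma}\label{l-indep}
Let $a,b\in L$ and $a<b$. Suppose that for every $s\in\{a,b\}^{<\om}$ there is a nonempty open set $U_s\subset X_0$ such that
\begin{equation}\label{eq-indep}
|u_m(x)-s(m)|\le1\qquad(x\in U_s,\ m<|s|).
\end{equation}
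Then $b-a\le68$.
\end{lemma}

\begin{proof}
\emph{Step 1: a pseudometric on $L^\om$.} The Cantor cube $\{a,b\}^{\cont}$ is separable by the Hewitt--Marczewski--Pondiczery theorem \cite[Theorem~2.3.15]{Engelking1989}. So there is a continuous surjection $\psi\colon\beta\om\to\{a,b\}^{\cont}$. By the Hahn--Banach and Riesz theorems, the Haar probability measure of the cube is the image under $\psi$ of a Radon probability measure $\mu$ on $\beta\om$. Put
\[
\rho(q,q')=\int_{\beta\om}|\hat q-\widehat{q'}|\,d\mu\qquad(q,q'\in L^\om).
\]
This is a pseudometric, and $\rho(q,q')\le\|q-q'\|_\infty$. For $t\in\cont$ define $e_t\in\{a,b\}^\om$ by $e_t(m)=\psi(m)(t)$. Then $\hat e_t$ is the $t$-th coordinate of $\psi$, whence
\begin{equation}\label{eq-far}
\rho(e_t,e_{t'})=\frac{b-a}2\qquad(t\ne t').
\end{equation}
If $(p_k)$, $q$ and $c$ satisfy the assumptions of Lemma~\ref{l-limits}, then that lemma and Fatou's lemma for uniformly bounded functions give
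\begin{equation}\label{eq-fatou}
\limsup_k\rho(\pi(p_k),q)\le\int_{\beta\om}\limsup_k|u_\xi(p_k)-\hat q(\xi)|\,d\mu(\xi)\le c+6.
\end{equation}

\emph{Step 2: continuum many dense sets.} Put $H_t=\{x\in X:\rho(\pi(x),e_t)\le8\}$. We claim that for each $t\in\cont$ there is $n$ with $U_{e_t|n}\subset\cl{H_t}$.

Otherwise all the open sets $U_{e_t|n}\setminus\cl{H_t}$ are nonempty. By Lemma~\ref{l-select}, we can pick points $p_n$ from infinitely many of them so as to obtain a relatively countably compact set. By \eqref{eq-indep}, inequality \eqref{eq-fatou} applies to these points with $q=e_t$ and $c=1$. Thus $\limsup_n\rho(\pi(p_n),e_t)\le7$, which is impossible since no $p_n$ lies in $H_t$. This proves the claim.

There are only countably many sets $U_s$, and $\cont$ has uncountable cofinality. Hence there are one set $U=U_s$ and a set $T\subset\cont$ with $|T|=\cont$ such that
\begin{equation}\label{eq-dense}
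U\subset\cl{H_t}\qquad(t\in T).
\end{equation}

\emph{Step 3: approximate fibers of $\pi$.} For $q\in L^\om$ put $E(q)=\{x\in X:\|\pi(x)-q\|_\infty\le2\}$. For a nonempty open $W\subset U$, let $P(W)$ be the closure of $\pi(W)$ in the product topology of $L^\om$. We claim that
\begin{equation}\label{eq-fiber}
E(q)\cap\cl W\ne\emptyset\qquad(q\in P(W)).
\end{equation}
Indeed, for each $n$ there is a point of $W$ at which $u_m=q(m)$ for all $m<n$. This point has an open neighborhood $W_n\subset W$ on which $|u_m-q(m)|\le1$ for all $m<n$. Since $X_0$ is feebly bounded, $(W_n)$ accumulates at a point of $\cl W$, and this point belongs to $E(q)$ by \eqref{eq-cl}.

\emph{Step 4: a family of closed sets.} The space $L^\om$ has a countable base. Therefore there are at most $\cont$ sets of the form $P(W)$, no matter how many open subsets $U$ has. As in the construction of a Bernstein set, we list them and choose a point from each. Let $(P_t)_{t\in T}$ be a list in which each of these sets occurs infinitely often. By \eqref{eq-dense}, every $H_t$ with $t\in T$ meets every nonempty open $W\subset U$. So we can choose $q_t\in P_t$ with $\rho(q_t,e_t)\le8$. Put
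\[
F_t=\cl{E(q_t)}\qquad(t\in T).
\]
By \eqref{eq-cl}, $\|\pi(x)-q_t\|_\infty\le3$ for $x\in F_t$, and hence
\begin{equation}\label{eq-F}
\rho(\pi(x),e_t)\le11\qquad(x\in F_t).
\end{equation}
By regularity, any nonempty open subset of $U$ contains $\cl W$ for some nonempty open $W$. By \eqref{eq-fiber}, it then meets $F_t$ for each of the infinitely many $t$ with $P_t=P(W)$. Thus the family $(F_t)_{t\in T}$ is not locally finite.

\emph{Step 5: the bound.} Since $X$ is fan-free, there are distinct indices $t_k\in T$ and points $p_k\in F_{t_k}$, $k\in\om$, lying in one relatively countably compact set. After passing to a subsequence, $\pi(p_k)$ converges coordinatewise to some $q\in L^\om$. By \eqref{eq-fatou} with $c=0$ and by \eqref{eq-F},
\[
\limsup_k\rho(e_{t_k},q)\le11+6=17.
\]
Now \eqref{eq-far} and the triangle inequality give $(b-a)/2\le34$.
\end{proof}

As in Rosenthal's dichotomy, the absence of independent subsequences yields a subsequence with small oscillation on some open set.

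\begin{lemma}\label{l-small}
For every nonempty open $V\subset X_0$ and every infinite $M\subset\om$ there are a nonempty open $U\subset V$, an infinite $M'\subset M$ and an interval $[a,b]$ of length at most $68$ such that $u_m(U)\subset[a,b]$ for all $m\in M'$.
\end{lemma}

\begin{proof}
Consider all quadruples $(U,M',a,b)$ in which $U\subset V$ is nonempty and open, $M'\subset M$ is infinite, $a,b\in L$, and $u_m(U)\subset[a,b]$ for all $m\in M'$. One of them is $(V,M,0,N)$. Fix one for which $b-a$ is least. We may assume that $a<b$.

If $W\subset U$ is nonempty and open, then $u_m$ takes both values $a$ and $b$ on $W$ for almost all $m\in M'$. Indeed, otherwise one of the shorter intervals $[a+1,b]$ and $[a,b-1]$ would contain $u_m(W)$ for infinitely many $m\in M'$.

We construct $m_0<m_1<\cdots$ in $M'$ and nonempty open sets $U_s\subset U$, $s\in\{a,b\}^{<\om}$, starting with $U_\emptyset=U$. Given the finitely many sets $U_s$ with $|s|=n$, choose $m_n$ so that $u_{m_n}$ takes both values $a$ and $b$ on each of them. For $v\in\{a,b\}$, the $1$-continuity of $u_{m_n}$ gives a nonempty open set $U_{s^\frown v}\subset U_s$ on which $|u_{m_n}-v|\le1$. The resulting sets satisfy \eqref{eq-indep} for the subsequence $(y_{m_n})$, which is again confined. Lemma~\ref{l-indep}, applied to this subsequence, gives $b-a\le68$.
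\end{proof}

\subsection{The height of a staircase}

\begin{proof}[Proof of Proposition~\ref{prop-B}]
\emph{Step 1: the ultrafilter.} For $n\le k$ choose an open neighborhood $V_{n,k}\subset X_0$ of $x_n$ such that
\begin{equation}\label{eq-V}
|u_m(x)-u_m(x_n)|\le1\qquad(x\in V_{n,k},\ m\le k).
\end{equation}
Enumerate the pairs $(n,k)$ and apply Lemma~\ref{l-small} to the sets $V_{n,k}$ one after another, each time taking for $M$ the infinite set obtained at the previous step. This gives nonempty open sets $U_{n,k}\subset V_{n,k}$ and a decreasing sequence of infinite subsets of $\om$. Let $\xi$ be a free ultrafilter containing all terms of this sequence. Then
\begin{equation}\label{eq-osc}
|u_\xi(x)-u_\xi(x')|\le68\qquad(x,x'\in U_{n,k}).
\end{equation}

\emph{Step 2: an upper bound.} Fix $n$. By Lemma~\ref{l-select}, for infinitely many $k\ge n$ we can pick $p_k\in U_{n,k}$ so as to obtain a relatively countably compact set. By \eqref{eq-V}, Lemma~\ref{l-limits} applies with $q=\pi(x_n)$ and $c=1$. Since $u_m(x_n)=0$ for $m\ge n$, we have $\hat q(\xi)=0$. Hence $u_\xi(p_k)\le7$ for some $k=k(n)\ge n$. Put $O_n=U_{n,k(n)}$. By \eqref{eq-osc}, $u_\xi\le75$ on $O_n$.

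\emph{Step 3: a lower bound.} By Lemma~\ref{l-select} again, for infinitely many $n$ we can pick $p'_n\in O_n$ so as to obtain a relatively countably compact set. If $m<n$, then $u_m(x_n)=N$ and $m<k(n)$, so $|u_m(p'_n)-N|\le1$ by \eqref{eq-V}. Lemma~\ref{l-limits}, with $q=(N,N,\dots)$ and $c=1$, gives $n$ such that $u_\xi(p'_n)\ge N-7$. Together with Step~2 this yields $N-7\le75$.
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

\subsection{Maps}
The strategy for $\beta$ in the next proof is a variant of the one in \cite[Theorem~3.1]{R2026}. There the points $x_n$ run through a countable dense set fixed in advance, while here they are chosen during the play.

\begin{proof}[Proof of Theorem~\ref{th-maps}]
Let $f\colon X\times Y\to Z$ be separately continuous but not strongly quasicontinuous at $(x_*,y_*)$. There are open sets $U_*\ni x_*$, $W_*\ni y_*$ and $O\ni f(x_*,y_*)$ such that
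\begin{equation}\label{eq-fail}
f(U\times W)\not\subset O\quad\text{for all open sets }U,W\text{ with }\emptyset\ne U\subset U_*,\ y_*\in W\subset W_*.
\end{equation}

\emph{Step 1: the function $h$.} Let $N=83$, and take $\ell$, $A$ and $B$ from Lemma~\ref{l-level} for the point $f(x_*,y_*)$ and its neighborhood $O$. The function $h=\ell\circ f$ is $1$-continuous in each variable. Condition \eqref{eq-fail} persists when $U_*$ and $W_*$ are shrunk. We may therefore assume that $f(U_*\times\{y_*\})\subset A$, that $U_*$ is feebly bounded if $X$ is locally feebly compact, and that $W_*$ is feebly bounded if $Y$ is locally feebly compact. Fix a decreasing feebly compact sequence $(Q_n)$ with $y_*\in Q_n\subset W_*$.

\emph{Step 2: the staircase.} We describe how $\beta$ chooses $V_{n+1}$ in the Banach--Mazur game on $X$. Let $U=U_*$ if $n=0$, and let $U$ be the last move $U_n$ of $\alpha$ otherwise. In both cases $U\subset U_*$. Pick $x_n\in U$. Since $f(x_i,y_*)\in A$ for $i\le n$, there is an open set $W$ with $y_*\in W\subset Q_n$ and
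\[
f(\{x_0,\dots,x_n\}\times W)\subset A.
\]
By \eqref{eq-fail}, there is $y_n\in W$ such that the open set
\[
V_{n+1}=\{x\in U:f(x,y_n)\in B\}
\]
is nonempty. This set is the move of $\beta$.

Since $X$ is $\Gm$-Baire, some play following this strategy has property (O). Fix such a play and put $V_0=U_*$. The sequence $(V_n)_{n\in\om}$ is decreasing and feebly compact, and $x_n\in V_n$, $y_n\in Q_n$. Hence both $(x_n)$ and $(y_n)$ are confined. If $n\le m$, then $f(x_n,y_m)\in A$. If $n>m$, then $x_n\in V_{m+1}$, so $f(x_n,y_m)\in B$. Thus $(x_n)$ forms a staircase with $(y_m)$ for the function $h$.

\emph{Step 3: the contradiction.} If $X$ satisfies (A), then $N\le24$ by Proposition~\ref{prop-A}. If $X$ satisfies (B), then $N\le82$ by Proposition~\ref{prop-B} with $X_0=U_*$.

If it is $Y$ that satisfies (A) or (B), define $h'\colon Y\times X\to L$ by $h'(y,x)=N-h(x,y)$. Then $h'(y_n,x_{m+1})$ equals $0$ for $n\le m$ and $N$ for $n>m$. So for $h'$ the sequence $(y_n)$ forms a staircase with the confined sequence $(x_{m+1})$. The same two propositions apply with the factors interchanged and with $W_*$ as the feebly bounded set.

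In every case $N\le82$, contrary to the choice of $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-maps}]
The space $X$ is $\Gm$-Baire by Lemma~\ref{l-game}(1), and $Y$ is a feebly $q$-space by Section~\ref{sec-seq}. By Lemma~\ref{l-classes}, one of the two spaces satisfies (A) or (B) of Theorem~\ref{th-maps}.
\end{proof}

\begin{remark}
The hypotheses of Corollary~\ref{cor-maps} are symmetric in $X$ and $Y$. Hence the maps in question are strongly quasicontinuous with respect to either variable.
\end{remark}

\subsection{Groups}

\begin{proof}[Proof of Theorem~\ref{th-groups}]
Let $G$ be a regular semitopological group satisfying (A) or (B). It is $\Gm$-Baire, by Lemma~\ref{l-game}(3) in case~(A) and by Lemma~\ref{l-game}(1) in case~(B). By Lemma~\ref{l-game}(2), $G$ is $\Delta$-nonmeager and has a feebly $q$-point. Being homogeneous, $G$ is a feebly $q$-space. Theorem~\ref{th-maps} now shows that the multiplication $G\times G\to G$ is quasicontinuous, and Theorem~\ref{th-moors} completes the proof.
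\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Lemma~\ref{l-game}(1), $G$ is $\Gm$-Baire. It is therefore $\Gm$-nonmeager, since $\alpha$ may open with $U_0=G$. By Lemma~\ref{l-classes}, case~(A) of Theorem~\ref{th-groups} applies if $G$ has countable tightness or is locally separable, and case~(B) applies if $G$ is a $k$-space.
\end{proof}

\section{Open problems}\label{sec-problems}

The proof of Lemma~\ref{l-indep} needs a whole feebly bounded open set, whereas a single feebly compact sequence is enough in case~(A). We do not know whether this difference is essential.

\begin{question}
Is a regular $\Gm$-nonmeager semitopological group a topological group if it is a $k$-space?
\end{question}

The \term{weak $q$-spaces} of Asanov and Velichko are those in which every nonclosed set $H$ has at least one weak $q$-point in $\cl H\setminus H$. They include both the pointwise weak $q$-spaces and the regular $k$-spaces. For Tychonoff groups the next question has a positive answer (see \cite{OK}).

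\begin{question}
Is a regular feebly compact semitopological group a topological group if it is a weak $q$-space?
\end{question}

\end{document}
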